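# Proton Hexality in Three-Family F-theory Vacua

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct compact four-dimensional $\mathcal N=1$ F-theory vacua with the Standard Model gauge group, three chiral families and gauged $\mathbb Z_6$ proton hexality. This symmetry contains matter parity, but it also forbids proton decay through operators of every dimension. It arises as the remnant of two $U(1)$ factors made massive by $G_4$-flux on a smooth elliptic fourfold over $\mathbb P^1\times S$, with $S$ a del Pezzo surface. Hypercharge stays massless, there are no chiral exotics, the D-terms vanish, and the number of D3-branes is a positive integer. We prove the full flux quantization condition by writing $G_4+c_2/2$ as an integral class. Other fluxes on these fourfolds give $\mathbb Z_{12}$, $\mathbb Z_3\times\mathbb Z_6$ and two further $\mathbb Z_6$ symmetries. Our results concern the chiral spectrum; vector-like exotics are present.

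## 1 Introduction

A supersymmetric Standard Model needs a selection rule to protect the proton. In string theory an exact rule of this kind has to come from a gauge symmetry of the compactification. F-theory is a good place to look for one, because it has many global three-family models [2, 3, 4, 6].

Cvetič, Lin, Liu and Oehlmann [1] used fibrations with bisections to obtain three-family models with $\mathbb Z_2$ matter parity. They pointed out two limitations. First, matter parity allows the dimension-five operators $QQQL$ and $\bar u\bar u\bar d\bar e$, and they named proton hexality [8] as the symmetry one would like instead. Second, their fluxes were tested only against necessary conditions for quantization. Later work has produced $10^{15}$ three-family models [4] and has begun to analyse their vector-like spectra [5]. Those models have no protecting discrete symmetry, and their quantization is again checked only on a set of test cycles.

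Hexality has been discussed for heterotic orbifolds [12], an $SU(6)$ GUT based on F-theory [13], and local D-brane quivers [11]. The work closest to ours is that of Berasaluce-González, Ibáñez, Soler and Uranga [9]. They showed that Stückelberg couplings in the four-stack quiver of [14] leave matter parity and baryon triality unbroken when they are divisible by two and three, and they gave toroidal type IIA examples. Gepner orientifolds with $\mathbb Z_2$ and $\mathbb Z_3$ remnants were found in [10]. We take the quiver and the divisibility criterion from these papers. We know of no earlier compact F-theory vacuum with the three-family MSSM chiral spectrum and hexality.

Here we construct such vacua. For a del Pezzo surface $S$ of degree $3\le n\le6$, we give a smooth, flat elliptic Calabi–Yau fourfold $Y$ over $\mathbb P^1\times S$ and an algebraic flux $G_4$ with the following properties.

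1. The flux breaks the seven-brane gauge group to
$$
\frac{SU(3)\times SU(2)\times U(1)}{\mathbb Z_6}\times\mathbb Z_6 ,
\tag{1.1}
$$
where the last factor is proton hexality. There is no hidden seven-brane gauge factor.
2. The chiral spectrum is three copies of $Q,\bar u,\bar d,L,\bar e,\bar\nu$. No other state is chiral, even with respect to the massive $U(1)$s.
3. The class $G_4+\frac12c_2(Y)$ lies in $H^4(Y,\mathbb Z)$.
4. The D-terms vanish inside the Kähler cone, and $n_{D3}=20n-28$.

We prove the geometric statements and translate them into four-dimensional physics with the standard F-theory dictionary [17].

Section 2 recalls hexality. Section 3 contains the construction, and Section 4 varies the flux to obtain other discrete groups. Section 5 summarizes the results and their limitations. Three geometric computations are given in the appendices.

## 2 Prelude: proton hexality in the MSSM

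Embed the MSSM in $U(3)_a\times SU(2)_b\times U(1)_c\times U(1)_d$ as in Table 1 [14]. Baryon number, lepton number and hypercharge are
$$
\mathsf B=\tfrac13q_a,\qquad \mathsf L=-q_d,\qquad \mathsf Y=\tfrac16q_a+\tfrac12q_c+\tfrac12q_d .
\tag{2.1}
$$
Proton hexality [8] is the $\mathbb Z_6$ with charge
$$
X=2q_d-q_c=\mathsf B-3\mathsf L-2\mathsf Y \pmod 6 .
\tag{2.2}
$$

| | $Q$ | $\bar u$ | $\bar d$ | $L$ | $\bar e$ | $\bar\nu$ | $H_u$ | $H_d$ |
|---|---|---|---|---|---|---|---|---|
| $q_a$ | 1 | −1 | −1 | 0 | 0 | 0 | 0 | 0 |
| $q_c$ | 0 | −1 | 1 | 0 | 1 | −1 | 1 | −1 |
| $q_d$ | 0 | 0 | 0 | −1 | 1 | 1 | 0 | 0 |
| $X$ | 0 | 1 | 5 | 4 | 1 | 3 | 5 | 1 |

**Table 1:** Abelian charges and hexality charges of the MSSM superfields.

An operator invariant under hypercharge and hexality has $\Delta\mathsf B-3\Delta\mathsf L\in6\mathbb Z$. Equivalently,
$$
\Delta\mathsf B\in3\mathbb Z,\qquad \Delta\mathsf L-\Delta\mathsf B\in2\mathbb Z .
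\tag{2.3}
$$
The second condition is matter parity and the first is baryon triality [7]. Together they allow the Yukawa couplings, the $\mu$-term and Majorana neutrino masses. They exclude the renormalizable R-parity violating couplings, as well as $QQQL$ and $\bar u\bar u\bar d\bar e$.

The Higgs fields have $\mathsf B=\mathsf L=0$, so (2.3) survives electroweak symmetry breaking. A proton therefore cannot decay into leptons, mesons and photons through an operator of any dimension.

## 3 F-theory construction of MSSM vacua with hexality

We first describe the fibration, the fluxes and the unbroken gauge group over a general base. We then choose a base and a three-family flux, and finally verify quantization and tadpole cancellation.

### 3.1 The fibration and its resolution

Let $B$ be a Fano threefold with anticanonical class $\bar K$, such that $|2\bar K|$ has no base points. Choose smooth irreducible divisors $W_i=\{w_i=0\}$, $i=a,b,c,d$, with normal crossings and
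$$
3W_a+W_b+W_c+W_d=4\bar K .
\tag{3.1}
$$
For a general section $a_2$ of $2\bar K$, consider the Weierstrass model
$$
y^2=x\,(x^2+a_2x+a_4),\qquad a_4=w_a^3w_bw_cw_d .
\tag{3.2}
$$
Its discriminant is proportional to $a_4^2(a_2^2-4a_4)$. The fiber is a non-split $I_6$ over $W_a$ and an $I_2$ over each of the other $W_i$.

Besides the zero section $\sigma$ there is a section $\tau=\{x=y=0\}$ of order two. Appendix C shows that $\tau$ generates the Mordell–Weil group in our examples. The geometric gauge group is then [15]
$$
\big(Sp(3)_a\times SU(2)_b\times SU(2)_c\times SU(2)_d\big)/\mathbb Z_2 ,
\tag{3.3}
$$
where $Sp(3)$ has rank three and $\mathbb Z_2$ is the diagonal center.

We resolve (3.2) by six blow-ups of the ambient $\mathbb P^2$-bundle, of the type used in [24]:
$$
(x,y,w_a|u_1),\ (x,y,u_1|u_2),\ (x,y,u_2|u_3),\ (x,y,w_b|u_4),\ (x,y,w_c|u_5),\ (x,y,w_d|u_6).
\tag{3.4}
$$
Each center is a copy of some $W_i$ inside the proper transform of $\tau$. It is smooth of codimension three, and the hypersurface has multiplicity two along it, so each step is crepant.

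Write $v_i$ for the proper transform of $w_i$. Away from $\sigma$, the resulting fourfold $\pi:Y\to B$ is
$$
y^2=x\,(Px^2+a_2x+P'),\qquad P=u_1u_2^2u_3^3u_4u_5u_6,\qquad P'=v_a^3u_1^2u_2v_bv_cv_d .
\tag{3.5}
$$
Varying $a_2$, Bertini's theorem shows that $Y$ is smooth away from $\sigma$ and $\{x=0\}$. It is smooth along $\sigma$, like every Weierstrass model. At $x=0$ we have $y=0$, and the blow-ups have separated this locus from every factor of $P'$, so the $x$-derivative is nonzero there. Hence $Y$ is smooth.

To describe the fibers, let $a_4$ vanish to order $s>0$ at $p\in B$. Then $s$ of the centers, with indices $k_1<\dots<k_s$, lie over $p$. The ambient fiber is a chain of $s$ copies of $\mathbb F_1$ followed by a $\mathbb P^2$. The function $P$ vanishes on all of these surfaces except the first, and $P'$ vanishes on all except the last. Equation (3.5) therefore cuts out

- the normalization of the singular cubic on the first surface;
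- the two rulings $y^2=a_2(p)x^2$ on each of the $s-1$ middle surfaces;
- a smooth conic on the last surface.

All fibers are curves, so $\pi$ is flat. The fiber is $I_{2s}$ if $a_2(p)\neq0$. If $a_2(p)=0$, each pair of rulings merges and the fiber is a chain of $s+1$ rational curves.

Let $E_k$ be the total transform of the $k$-th exceptional divisor:
$$
E_1=\{u_1u_2u_3=0\},\qquad E_2=\{u_2u_3=0\},\qquad E_k=\{u_k=0\}\quad (k\ge3).
$$
A subscript $(k)$ will denote the stack over which $E_k$ lies, so that $(k)=a,a,a,b,c,d$ for $k=1,\dots,6$.

A fibral curve $\Gamma$ has charges $q_k=E_k\cdot\Gamma$. In terms of unit vectors $\varepsilon_k$, the three kinds of component above have charges $2\varepsilon_{k_1}$, $\varepsilon_{k_{j+1}}-\varepsilon_{k_j}$ and $-2\varepsilon_{k_s}$. Thus the $E_k$ measure weights in the standard basis of the symplectic groups. Adding up the components in a general fiber of $E_j$ gives total charge $-2\varepsilon_j$, so
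$$
\pi_*(E_jE_k)=-2\delta_{jk}W_{(k)} .
\tag{3.6}
$$

The paired rulings are exchanged by the monodromy of $\sqrt{a_2}$. Bifundamental matter therefore lives on the double covers $\xi^2=a_2$ of the curves $W_i\cap W_j$. The remaining matter comes from the bulk of the $W_i$ and of the double cover $\widetilde W_a$. There is no fundamental matter, since the residual discriminant meets $W_i$ only at $a_2=0$, where no new fiber component appears.

We will need one relation among the divisors. The original coordinate $x$ pulls back to $xP$. It is a rational section of $2\bar K$ with divisor $2\tau+\sum_kE_k-2\sigma$. Hence
$$
E:=\sum_{k=1}^6E_k=2(\sigma-\tau+\bar K).
\tag{3.7}
$$

### 3.2 Fluxes and the chiral spectrum

For a divisor class $F$ on $W_{(k)}$, let $E_k\star F$ be the integral algebraic four-cycle cut out on $E_k$ by $\pi^*F$. We do not require $F$ to be a restriction from $B$, so this cycle need not be vertical (compare [25]). Choose $F_i\in\mathrm{Pic}(W_i)$ with $F_b=0$, and set
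$$
G_4=\frac12\sum_{k=1}^6E_k\star F_{(k)} .
\tag{3.8}
$$
This class has type $(2,2)$. Each term lies over a curve in $B$ and is disjoint from $\sigma$, so the transversality conditions $G_4\cdot D\cdot D'=G_4\cdot\sigma\cdot D=0$ hold for all base divisors $D,D'$.

We denote by $\gamma_i\in H_2(B,\mathbb Z)$ the class of $F_i$ regarded as a curve in $B$.

A state of charge $q$ couples to the gauge flux $\frac12\sum_kq_kF_{(k)}$. When $\gamma_a,\gamma_c,\gamma_d$ are nonzero, the flux breaks (3.3) to its commutant [16, 6],
$$
\big(U(3)_a\times SU(2)_b\times U(1)_c\times U(1)_d\big)/\mathbb Z_2 .
\tag{3.9}
$$
The charges of Section 2 are $q_a=q_1+q_2+q_3$, $q_c=q_5$ and $q_d=q_6$.

The chiral index of localized matter is the integral of $G_4$ over its matter surface. This is the degree of the gauge flux on the double cover of $W_i\cap W_j$. The degree of the cover cancels the factor $\frac12$, leaving
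$$
\chi=q_i\,\gamma_i\cdot W_j+q_j\,\gamma_j\cdot W_i .
\tag{3.10}
$$

For bulk matter on a surface $\Sigma$, the index is the product of the gauge flux with $K_\Sigma$ [16]. The long roots $2\varepsilon_k$ live on $W_i$ and give $\gamma_i\cdot(W_i-\bar K)$. For $i=a$ this is the index of a color sextet.

The roots $\varepsilon_j+\varepsilon_k$ of $Sp(3)$ live on $\widetilde W_a$, whose canonical class is the pull-back of $W_a$. They give $2\gamma_a\cdot W_a$. These weights occur in both the sextet and an antitriplet, so the antitriplet has index $\gamma_a\cdot(W_a+\bar K)$.

Table 2 collects the results. All states not listed there, apart from conjugates, are in real representations.

| State | $(q_a,q_c,q_d)$ | Chiral index | Value in Section 3.4 |
|---|---|---|---|
| $Q$ | $(1,0,0)$ | $\gamma_aW_b$ | 3 |
| $\bar u$ | $(-1,-1,0)$ | $-\gamma_aW_c-\gamma_cW_a$ | 3 |
| $\bar d$ | $(-1,1,0)$ | $-\gamma_aW_c+\gamma_cW_a$ | 3 |
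| $L$ | $(0,0,-1)$ | $-\gamma_dW_b$ | 3 |
| $\bar e$ | $(0,1,1)$ | $\gamma_dW_c+\gamma_cW_d$ | 3 |
| $\bar\nu$ | $(0,-1,1)$ | $\gamma_dW_c-\gamma_cW_d$ | 3 |
| $H_u$ (conjugate $H_d$) | $(0,1,0)$ | $\gamma_cW_b$ | 0 |
| $(\bar{\mathbf3},\mathbf1)$ | $(-1,0,\pm1)$ | $-\gamma_aW_d\pm\gamma_dW_a$ | 0 |
| $(\mathbf6,\mathbf1)$ | $(2,0,0)$ | $\gamma_a(W_a-\bar K)$ | 0 |
| $(\bar{\mathbf3},\mathbf1)$ | $(2,0,0)$ | $\gamma_a(W_a+\bar K)$ | 0 |
| $(\mathbf1,\mathbf1)$ | $(0,2,0)$ | $\gamma_c(W_c-\bar K)$ | 0 |
| $(\mathbf1,\mathbf1)$ | $(0,0,2)$ | $\gamma_d(W_d-\bar K)$ | 0 |

**Table 2:** Chiral indices induced by the flux (3.8).

### 3.3 The unbroken gauge group

For $D\in H_4(B,\mathbb Z)$, the flux gauges the shift symmetry of the axion $\int_DC_4$ with charges $G_4\cdot E_k\cdot D$ [18]. These are also the charges of an M5-instanton on $\pi^{-1}(D)$ [19]. Since a fiber of $E_j$ has charge $-2\varepsilon_j$,
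$$
G_4\cdot E_k\cdot D=-\gamma_{(k)}\cdot D .
\tag{3.11}
$$
Up to inversion, an element $(g_a,g_b,t_c,t_d)$ of (3.9) therefore multiplies the exponentiated axion by
$$
\theta_D=(\det g_a)^{\gamma_a\cdot D}\;t_c^{\,\gamma_c\cdot D}\;t_d^{\,\gamma_d\cdot D}.
\tag{3.12}
$$
The unbroken group is the common kernel of all the $\theta_D$. Every instanton respects it, whether or not that instanton is supersymmetric [9]. The D-terms are proportional to $\gamma_i\cdot J$, where $J$ is the Kähler class of $B$.

By (2.1), hypercharge is massless exactly when
$$
\gamma_a+\gamma_c+\gamma_d=0 .
\tag{3.13}
$$
In that case $\theta_D=(\det g_a/t_d)^{\gamma_a\cdot D}(t_c/t_d)^{\gamma_c\cdot D}$, and the common kernel contains
$$
\{\det g_a=t_c=t_d\}\cong\frac{U(3)\times SU(2)}{\mathbb Z_2}\cong\frac{SU(3)\times SU(2)\times U(1)}{\mathbb Z_6}=:G_{\rm SM}.
$$

Every element of (3.9) is uniquely the product of an element of $G_{\rm SM}$ and a central element $(1,1,t_c,t_d)$. The unbroken group is thus $G_{\rm SM}$ times the Pontryagin dual of $\mathbb Z^2/\Lambda$, where
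$$
\Lambda=\{(\gamma_a\cdot D,\ \gamma_c\cdot D):D\in H_4(B,\mathbb Z)\}.
\tag{3.14}
$$
The corresponding selection rule is $(\Delta\mathsf B,\Delta\mathsf L-\Delta\mathsf B)\in\Lambda$.

If $\Lambda=3\mathbb Z\oplus2\mathbb Z$, the discrete factor is $\{t_d^3=1,\ t_c^2=t_d^2\}$. This is a $\mathbb Z_6$ generated by $(t_c,t_d)=(\zeta^{-1},\zeta^2)$ with $\zeta=e^{2\pi i/6}$. The generator acts as $\zeta^X$, so the unbroken group is (1.1).

### 3.4 Concrete three-family models

Let $S$ be a del Pezzo surface of degree $3\le n\le6$, obtained by blowing up $9-n$ points of $\mathbb P^2$. Let $\kappa$ be its anticanonical class and $e_1,e_2,e_3$ three of the exceptional curves. Then $\kappa^2=n$, $\kappa\cdot e_j=1$ and $e_j\cdot e_k=-\delta_{jk}$.

On $B=\mathbb P^1\times S$, let $H$ be the class of $\{\mathrm{pt}\}\times S$ and $\ell$ the class of $\mathbb P^1\times\{\mathrm{pt}\}$. We use the same symbols for classes on $S$ and their pull-backs, so that $\bar K=2H+\kappa$.

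Take $W_a$ and $W_d$ to be two general members of $|H|$, and
$$
W_b=\mathbb P^1\times e_1,\qquad W_c\in|4H+4\kappa-e_1| .
\tag{3.15}
$$
These classes satisfy (3.1).

For $j=2,3$, the divisor $W_c$ cuts the quadric $R_j=\mathbb P^1\times e_j$ in a curve of class $4He_j+4\ell$. We require this curve to have a smooth rational component $\mu_j$ of class $He_j+\ell$. Appendix C shows that this can be arranged with $W_c$ smooth and all crossings normal.

Our flux is
$$
F_a=3e_2-3e_1,\qquad F_c=2\mu_2+2\mu_3-e_2|_{W_c},\qquad F_d=3e_1-e_2-2e_3 .
\tag{3.16}
$$
The corresponding curve classes in $B$ are
$$
\begin{aligned}
\gamma_a&=3H(e_2-e_1),\\
\gamma_c&=2(He_2+He_3+2\ell)-(4He_2+4\ell)=2H(e_3-e_2),\\
\gamma_d&=H(3e_1-e_2-2e_3).
\end{aligned}
\tag{3.17}
$$
They sum to zero, so hypercharge is massless.

All three classes are orthogonal to $H$ and $\kappa$. The D-terms therefore vanish for the Kähler classes $J=t_1H+t_2\kappa$ with $t_1,t_2>0$.

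The only nonzero intersection numbers of the $\gamma_i$ with the $W_j$ and $\bar K$ are
$$
\gamma_a\cdot W_b=\gamma_d\cdot W_c=3,\qquad \gamma_a\cdot W_c=\gamma_d\cdot W_b=-3 .
\tag{3.18}
$$
These give the last column of Table 2: three families with right-handed neutrinos, and no other chiral matter.

By (3.17), $\Lambda\subset3\mathbb Z\oplus2\mathbb Z$. The divisors $D=e_1$ and $D=e_3$ give $(3,0)$ and $(0,-2)$, so
$$
\Lambda=3\mathbb Z\oplus2\mathbb Z .
\tag{3.19}
$$
The discrete remnant is exactly proton hexality. The two generators of $\Lambda$ have a simple meaning. The divisor $e_1=W_b$ is the electroweak instanton, with $\Delta\mathsf B=\Delta\mathsf L=3$. An instanton on $R_3$ has the charges needed for a Majorana mass $\bar\nu\bar\nu$.

The triple intersections $W_a\cap W_b\cap W_c$ and $W_d\cap W_b\cap W_c$ each consist of $e_1\cdot(4\kappa-e_1)=5$ points. These are the Yukawa points of the quarks and the leptons, respectively.

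### 3.5 Flux quantization, tadpole and discrete anomalies

#### Quantization

The flux must satisfy $G_4+\frac12c_2(Y)\in H^4(Y,\mathbb Z)$ [20]. In Appendix A we find
$$
c_2(Y)=c_2(B)+11\bar K^2+12\sigma\bar K-7\bar KE+2\sum_{j<k}E_jE_k+\sum_kW_{(k)}E_k .
\tag{3.20}
$$
This gives a sufficient condition that is valid over any of the bases of Section 3.1.

*The flux (3.8) is properly quantized if there is a class $\beta\in\mathrm{Pic}(B)$ such that*
$$
F_i+(W_i-\beta)|_{W_i}\in2\,\mathrm{Pic}(W_i)\qquad\text{for } i=a,b,c,d .
\tag{3.21}
$$

To prove this, combine (3.8) and (3.20):
$$
\begin{aligned}
2G_4+c_2(Y)={}&\big[c_2(B)+11\bar K^2\big]+12\sigma\bar K+2\sum_{j<k}E_jE_k\\
&+\sum_kE_k\star\big(F_{(k)}+W_{(k)}-\beta\big)+E\cdot(\beta-7\bar K).
\end{aligned}
\tag{3.22}
$$
The square bracket reduces mod 2 to the fourth Wu class of $B$. That class vanishes on a six-manifold, so the bracket is twice an integral class. For our bases it equals $46H\kappa+(12+10n)\ell$. The next two terms are visibly even. The fourth is even by (3.21), and the last is even by (3.7). Hence the right-hand side is twice an integral class.

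The link between half-integral Cartan flux on symplectic stacks and the Freed–Witten anomaly is due to Collinucci and Savelli [22]. In our setting the torsion section supplies the freedom to choose $\beta$, and $\beta/2$ plays the role of the type IIB $B$-field.

For the flux (3.16), take $\beta=e_1+e_2$. The four classes in (3.21) are
$$
\begin{aligned}
a:&\quad 2(e_2-2e_1), &\qquad b:&\quad -e_2|_{W_b}=0,\\
c:&\quad 2(\mu_2+\mu_3+2H+2\kappa-e_1-e_2), &\qquad d:&\quad 2(e_1-e_2-e_3).
\end{aligned}
\tag{3.23}
$$
All are even, so the flux is properly quantized.

#### D3-tadpole

The number of D3-branes is $n_{D3}=\chi(Y)/24-\frac12G_4^2$ [21]. Appendix B gives
$$
\chi(Y)=288+16\bar K^3+2\,(3W_a^3+W_b^3+W_c^3+W_d^3).
\tag{3.24}
$$
In $G_4^2$, cross terms between different stacks vanish, because they contain the product of two divisor classes on the curve $W_i\cap W_j$. Within one stack we use (3.6). The result is
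$$
\tfrac12G_4^2=-\tfrac14\,(3F_a^2+F_c^2+F_d^2).
\tag{3.25}
$$

For our models $\bar K^3=6n$, $W_a^3=W_b^3=W_d^3=0$ and $W_c^3=12(16n-9)$. Therefore $\chi(Y)/24=20n+3$.

On $S$ we have $F_a^2=-18$ and $F_d^2=-14$. On $W_c$ the canonical class is $2H+3\kappa-e_1$. It has degree $5$ on $\mu_j$, so adjunction gives $\mu_j^2=-7$. The other intersection numbers on $W_c$ are
$$
\mu_2\cdot\mu_3=0,\qquad e_2\cdot\mu_2=-1,\qquad e_2\cdot\mu_3=0,\qquad e_2^2=-4 .
$$
Hence $F_c^2=-56+4-4=-56$, and $\frac12G_4^2=(54+56+14)/4=31$. We obtain
$$
n_{D3}=20n-28=32,\ 52,\ 72,\ 92\qquad\text{for } n=3,4,5,6 .
\tag{3.26}
$$
This establishes the four properties listed in the introduction.

#### Discrete anomalies

The anomalies give an independent check on the normalization of (3.12). For each $U(1)$, sum the charges in Table 2 weighted by the chiral index and by twice the Dynkin index.

For $SU(2)_b$ this gives $(3\gamma_a,\gamma_c,\gamma_d)\cdot W_b$. For $SU(3)$, the $q_c$ and $q_d$ sums are $2\gamma_c\cdot W_a$ and $2\gamma_d\cdot W_a$. The $q_a$ sum is
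$$
2\gamma_a\cdot(W_b+W_c+W_d)+10\gamma_a\cdot(W_a-\bar K)+2\gamma_a\cdot(W_a+\bar K)=6\gamma_a\cdot W_a ,
$$
where we used (3.1).

The two 't Hooft vertices thus transform by $\theta_{W_b}$ and $\theta_{2W_a}$, which are trivial on the unbroken group. The mixed anomalies of the discrete symmetry with $SU(2)$ and $SU(3)$ therefore cancel for every base and every flux of this class.

## 4 Other discrete symmetries

Matter parity is automatic in these geometries once (3.21) holds. Since $W_a$ and $W_d$ have the same class, (3.1) gives $W_c\equiv W_b$ mod 2. It follows that
$$
\gamma_c\equiv W_c(\beta-W_c)\equiv W_b(\beta-W_b)\equiv\gamma_b=0\pmod 2 .
\tag{4.1}
$$

The rest of the discrete group depends on the flux. Let $W_c\cap R_j$, $j=2,3$, contain a further component $h_j=\{\mathrm{pt}\}\times e_j$, which Appendix C also allows. For integers $r$ and $m\geq1$, set
$$
\begin{aligned}
F_a&=-3e_1+(3-2r)e_2+2re_3,\\
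F_c&=2\mu_2+2\mu_3-e_2|_{W_c}+2(m-1)(h_3-h_2),\\
F_d&=-F_a-2m(e_3-e_2).
\end{aligned}
\tag{4.2}
$$
The flux (3.16) is the case $(r,m)=(0,1)$.

Now $\gamma_c=2mH(e_3-e_2)$. The relations (3.13) and (3.18), the D-terms and the parities (3.21) are all unchanged. Each of these fluxes is therefore properly quantized, keeps hypercharge massless and has the same chiral spectrum.

The lattice $\Lambda$ is generated by $(3,0)$ and $(2r,2m)$. The allowed violations $(\Delta\mathsf B,\Delta\mathsf L)$ are then generated by $(3,3)$ and $(2r,2r+2m)$.

For the tadpole we use $h_j^2=-5$, $h_j\cdot\mu_j=1$ and $h_2\cdot e_2=-1$ on $W_c$. With $\phi(r)=8r^2-12r+18$, these give
$$
F_a^2=-\phi(r),\qquad F_d^2=-\phi(r+m),\qquad F_c^2=-(40m^2-76m+92).
\tag{4.3}
$$
Table 3 lists some solutions.

| $(r,m)$ | Discrete group | Generators of $(\Delta\mathsf B,\Delta\mathsf L)$ | $\frac12G_4^2$ | $n_{D3}$ |
|---|---|---|---|---|
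| $(0,1)$ | $\mathbb Z_6$ (hexality) | $(3,3),\ (0,2)$ | 31 | $20n-28$ |
| $(1,1)$ | $\mathbb Z_6$ | $(3,3),\ (2,4)$ | 31 | $20n-28$ |
| $(-1,1)$ | $\mathbb Z_6$ | $(3,3),\ (2,0)$ | 47 | $20n-44$ |
| $(0,2)$ | $\mathbb Z_{12}$ | $(3,3),\ (0,4)$ | 45 | $20n-42$ |
| $(0,3)$ | $\mathbb Z_3\times\mathbb Z_6$ | $(3,3),\ (0,6)$ | 83 | $20n-80$ |

**Table 3:** Three-family vacua for $3\le n\le6$. The last row requires $n\ge4$.

The first three rows combine matter parity with the anomaly-free trialities $B_3$, $R_3L_3^2$ and $L_3$ of [7], in the notation of [9]. The groups in the last two rows contain hexality and also forbid $\Delta\mathsf L=2$ at $\Delta\mathsf B=0$. In those vacua the proton is stable and neutrinos can have only Dirac masses.

## 5 Summary and Conclusion

We have obtained compact F-theory vacua with the chiral spectrum of the MSSM and gauged proton hexality, the extension proposed in [1]. It removes the dimension-five operators that matter parity allows, together with all higher operators that mediate proton decay. No fibration with a six-section is needed, because the symmetry is set by the divisibility of two curve classes determined by the flux. The quantization of that flux is proved in integral cohomology.

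As in [1, 4], we have matched only the chiral spectrum, and the massless spectrum is larger than that of the MSSM. For example, the bundles $\mathcal O_S(\pm F_a)$ of (3.16) have $h^0=h^2=0$, so Riemann–Roch gives $h^1=8$. There are thus eight vector-like pairs of color sextets. Masses for the vector-like pairs are allowed by every gauge symmetry, including the massive $U(1)$s, but we have not shown that they are generated. We have also not counted the Higgs pairs or stabilized the moduli. Nor have we computed the torsion of $H^3(Y,\mathbb Z)$, which could only enlarge the discrete group.

The selection rule (2.3) does not depend on how the vector-like states become heavy, provided that hexality is not broken spontaneously. The main open problem is to combine it with a vacuum in which these states are absent.

## A The second Chern class

The fiber coordinates $z,x,y$ of the $\mathbb P^2$-bundle have classes $h$, $h+2\bar K$ and $h+3\bar K$. On $Y$ we have $h=3\sigma$, $\sigma^2=-\sigma\bar K$ and $\sigma E_k=0$.

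Blowing up a smooth complete intersection of divisors $Z_1,Z_2,Z_3$, with exceptional divisor $Z_0$, multiplies the total Chern class by $(1+Z_0)\prod_{i=1}^3(1+Z_i-Z_0)/(1+Z_i)$ [23]. Let $g_k=W_a,E_1,E_2,W_b,W_c,W_d$ be the class of the third generator of the $k$-th center in (3.4). The factors coming from $x$ and $y$ telescope, and adjunction gives
$$
c(Y)=c(B)\,\frac{(1+h)(1+h+2\bar K-E)(1+h+3\bar K-E)}{1+3h+6\bar K-2E}\prod_{k}\frac{(1+E_k)(1+g_k-E_k)}{1+g_k}.
$$
Thus $c_1(Y)=0$, and $c_2(Y)=-\mathrm{ch}_2(Y)$. Summing the squares of the Chern roots, with signs, we find
$$
2\,\mathrm{ch}_2(Y)=-2c_2(B)-22\bar K^2-24\sigma\bar K+14\bar KE-2E^2+2\sum_k(E_k^2-g_kE_k).
$$

The divisor $W_a-E_1=\{v_a=0\}$ is disjoint from $E_2$, and $W_a-E_2=\{v_au_1=0\}$ is disjoint from $E_3$. Therefore $g_kE_k=W_{(k)}E_k$ for all $k$, and (3.20) follows.

## B The Euler characteristic

Put $O=\{a_2=0\}$, $\mathcal D=\{a_4=0\}$ and $\Delta'=\{a_2^2=4a_4\}$. The order of vanishing $s$ of $a_4$ is the sum of the indicator functions of the six divisors $W_{(k)}$.

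By Section 3.1, the Euler number of the fiber is $2s$ over $\mathcal D\setminus O$ and $s+2$ over $\mathcal D\cap O$. It is $1$ over $\Delta'\setminus\mathcal D$ and $0$ elsewhere. Hence
$$
\chi(Y)=\chi(\Delta'\setminus\mathcal D)+2\chi(O\cap\mathcal D)+\sum_k\big[2\chi(W_{(k)})-\chi(O\cap W_{(k)})\big].
$$

The Euler characteristic is constant in smooth families, so we may replace $a_4$ by $\epsilon a_4$ with $\epsilon$ small. Then $\Delta'$ lies in a tubular neighborhood of $O$. Since $O$ is transverse to all strata of $\mathcal D$, this neighborhood can be built by flowing along smooth sections of $T_B(-\log\mathcal D)$.

On each normal disc, $a_2$ is then a coordinate, and $a_4$ equals its value at the center times a unit uniformly close to one. The equation $a_2^2=4\epsilon a_4$ therefore has exactly two solutions on each disc centered in $O\setminus\mathcal D$. The remaining discs lie in $\mathcal D$. It follows that $\chi(\Delta'\setminus\mathcal D)=2\chi(O\setminus\mathcal D)$, and
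$$
\chi(Y)=2\chi(O)+\sum_k\big[2\chi(W_{(k)})-\chi(O\cap W_{(k)})\big].
$$

Adjunction gives
$$
\chi(O)=2\bar K\big(c_2(B)+2\bar K^2\big),\qquad 2\chi(W)-\chi(O\cap W)=2W\big(c_2(B)+\bar K^2+W^2\big).
$$
Using $\sum_kW_{(k)}=4\bar K$ and $\bar Kc_2(B)=24$, we obtain (3.24).

## C The divisor $W_c$ and the Mordell–Weil group

**Existence of $W_c$.** Let $Z_j\subset R_j$, $j=2,3$, be any reduced curves of class $4He_j+4\ell$. We show that there is a smooth $W_c$ with $W_c\cap R_j=Z_j$. This covers the choices made in Sections 3.4 and 4.

For $n\ge3$ the class $\kappa$ is very ample and embeds each $e_j$ as a line. Each $\kappa-e_j$ is therefore base point free, and
$$
N=4\kappa-e_1-e_2-e_3=\kappa+\sum_{j=1}^3(\kappa-e_j)
$$
is very ample. Kodaira vanishing gives $H^1(B,4H+N)=0$. The equations of $Z_2$ and $Z_3$ thus extend to a section $f_0$ of $4H+4\kappa-e_1$.

Let $\rho_j$ be the equation of $R_j$, and put
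$$
w_c=f_0+\rho_2\rho_3f,\qquad f\in H^0(B,4H+N)\ \text{general}.
$$
By Bertini's theorem, $W_c$ is smooth away from $R_2\cup R_3$. It is also transverse to $W_b$, which is disjoint from both quadrics.

At a smooth point of $Z_j$ the divisor $W_c$ is automatically smooth. At each of the finitely many singular points of $Z_2$ we have $dw_c=df_0+\rho_3f\,d\rho_2$, which is nonzero for general $f$. The same holds for $Z_3$. So $W_c$ is smooth, and it is irreducible because it is ample.

Finally, general members $W_a,W_d\in|H|$ are disjoint, and they are transverse to $W_b$, $W_c$ and $W_b\cap W_c$.

**Mordell–Weil group.** Take $a_2$ and $f$ very general, and fix $p\in S$ outside $e_1\cup e_2\cup e_3$. Choose a coordinate $t$ on $\mathbb P^1$ with $W_a$ at $t=0$ and $W_d$ at $t=\infty$. Over $\mathbb P^1\times\{p\}$ the fibration is the K3 surface
$$
y^2=x\big(x^2+A(t)\,x+t^3C(t)\big).
$$
As $a_2$ and $f$ vary, $A$ and $C$ run over all quartic polynomials. Their ten coefficients, modulo rescalings of $t$ and $x$, give eight moduli. A K3 surface has only countably many elliptic fibrations, so by the Torelli theorem the very general member has Picard number at most $12$.

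The zero section, the fiber and the components of the reducible fibers $I_6+5I_2$ already span a lattice of rank $2+5+5=12$. By the Shioda–Tate formula, the Mordell–Weil group of this K3 surface is finite.

A nonzero torsion section has height zero, so its local contributions in the height formula add up to $4$ [26]. The largest possible total is $\frac32+5\cdot\frac12=4$. It is reached only by a section that meets the same components as $\tau$. The difference of two such sections has no local contributions and must vanish. The group is therefore $\mathbb Z_2$.

Both the Néron–Severi group and the torsion subgroup of the generic K3 fiber of $Y\to S$ inject under specialization to $p$. Hence the Mordell–Weil group of $Y$ is $\mathbb Z_2$.
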